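\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Ionization for the Landau--Pekar equations]{Ionization and a non-linear adiabatic theorem for the three-dimensional Landau--Pekar equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known adiabatic theorems for the Landau--Pekar equations end when the eigenvalue occupied by the electron reaches the continuous spectrum. We determine the strong coupling limit beyond this time in three dimensions. The electron is expelled and is not captured again, although bound states reappear. This yields the limit on arbitrarily long intervals of the slow time scale for generic ground state data with Coulomb tails, without any symmetry assumption. For radial data we also treat general electron states, which may occupy infinitely many levels and the continuum.
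\end{abstract}

\maketitle

\section{Introduction and main results}

An electron in an ionic crystal polarizes the lattice and can be trapped in the resulting potential well. Landau and Pekar \cite{LaPe} described this composite object, the polaron, by a wave function $\psi$ and a real potential $\phi$ on $\R^3$. In suitable units their equations are
\begin{equation}\label{eq:lp}
\epsilon i\partial_t\psi=(-\Delta+\phi)\psi\,,\qquad -\partial_t^2\phi=\phi+|x|^{-1}*|\psi|^2\,,
\end{equation}
where $\epsilon$ is proportional to the inverse square of the coupling constant. We prescribe $\epsilon$-independent values $(\psi_0,\phi_0,\dot\phi_0)\in H^1\times\dot H^1\times\dot H^1$ for $(\psi,\phi,\partial_t\phi)$ at $t=0$. There is then a unique global solution, and $\|\psi_t\|_{H^1}$ is bounded uniformly in $t$ and $\epsilon$ \cite[Lemma 2.1]{FrGa1}.

We are concerned with the strong coupling limit $\epsilon\to0$. Frank and Gang \cite{FrGa2}, in one dimension, and Leopold, Rademacher, Schlein and Seiringer \cite{LeRaScSe}, in three, proved that an electron which starts in the ground state follows the instantaneous ground state. Both theorems need the eigenvalue to stay away from the continuous spectrum. The eigenvalue is moved by the field, however, and it can reach zero in finite time. The purpose of this paper is to find out what happens afterwards. We will see that the polaron is ionized for good, so that the reversible equations \eqref{eq:lp} have an irreversible limit.

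We consider fields with a Coulomb tail. Let $\Y$ be the Banach space of real Lipschitz functions $V$ on $\R^3$ which vanish at infinity and satisfy
$$
|x|^2\nabla V(x)-z(V)\,x/|x|\to0\qquad\text{as}\ |x|\to\infty
$$
for some $z(V)\in\R$, with norm $\|\jx^2\nabla V\|_\infty$. It contains $-|x|^{-1}*\sigma$ whenever $|\sigma|\lesssim\jx^{-4}$, and then $z=\int\sigma$. We also put $\X=L^\infty\cap\dot H^1$.

\begin{assumption}\label{ass:main}
Let $\phi_0,\dot\phi_0\in\Y$ and assume one of the following.
\begin{enumerate}
\item[(G)] The operator $-\Delta+\phi_0$ has negative spectrum and $\psi_0$ is its positive normalized ground state.
\item[(R)] The functions $\phi_0$, $\dot\phi_0$ and $\psi_0\in H^1$ are radial and $\psi_0\perp\ker(-\Delta+\phi_0)$.
\end{enumerate}
\end{assumption}

In case (R) all spaces and operators are restricted to radial functions. Let $E_n(V)\le0$ be the $n$-th min-max value of $-\Delta+V$, where in case (G) we only use $n=1$. If $E_n(V)<0$, it is a simple eigenvalue, and $Q_n(V)$ denotes the real normalized eigenfunction which is positive at the origin. We set $c_n=\langle Q_n(\phi_0),\psi_0\rangle$ if $E_n(\phi_0)<0$, and $c_n=0$ otherwise. The limiting dynamics are
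\begin{equation}\label{eq:ref}
-\partial_t^2V_t=V_t+\sum_{n:\,T_n>t}|c_n|^2\,|x|^{-1}*Q_n(V_t)^2\,,\qquad T_n:=\inf\{t\ge0:\ E_n(V_t)=0\}\,,
\end{equation}
with initial data $(\phi_0,\dot\phi_0)$, understood in integrated form. Thus a level is dropped at its \emph{ionization time} $T_n$, and it is not restored if $E_n(V_t)$ later becomes negative again. If only finitely many $c_n$ are non-zero, \eqref{eq:ref} has a unique global solution (Section \ref{sec:ref}).

We have to exclude eigenvalues that merely touch the threshold. A time $\tau$ is called \emph{transversal} if $-\Delta+V_\tau$ has a finite number $N$ of negative eigenvalues and, for some $c>0$,
\begin{equation}\label{eq:trans}
E_{N+1}\big(V_t-c(t-\tau)\jx^{-1}\big)=0\qquad\text{for all}\ t>\tau\ \text{close to}\ \tau\,.
\end{equation}
Finally, we abbreviate $\theta_n(t)=\epsilon^{-1}\int_0^tE_n(\phi_s)\,ds$. Our first result needs no symmetry.

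\begin{theorem}\label{main}
Assume \emph{(G)}, let $V$ solve \eqref{eq:ref} and put $\tau=T_1$ and $z_t=1+(z(\phi_0)-1)\cos t+z(\dot\phi_0)\sin t$. Let $T<\infty$ and suppose that
\begin{equation}\label{eq:alt}
\tau>T\,,\qquad\text{or}\qquad\tau\ \text{is finite and transversal and}\ z_\tau<0\,.
\end{equation}
Then $\phi\to V$ in $C^1([0,T],\X)$ as $\epsilon\to0$. Moreover, for $t\in[0,T]$ and $b>0$,
$$
\big\|\psi_t-e^{-i\theta_1(t)}Q_1(V_t)\big\|_2\lesssim_t\epsilon\quad\text{if}\ t<\tau\,,\qquad
\int_{|x|\le\epsilon^{-1+b}}|\psi_t|^2\,dx\to0\quad\text{if}\ t>\tau\,.
$$
For every $T$, condition \eqref{eq:alt} holds on an open and dense subset of $\{(\phi_0,\dot\phi_0)\in\Y^2: E_1(\phi_0)<0\}$. Its second alternative holds on a non-empty open set.
\end{theorem}

If $\tau<\infty$, then always $z_\tau\le0$. After time $\tau$ the limiting field oscillates freely. Under the second alternative $V_{\tau+\pi}=-V_\tau$ therefore has an attractive Coulomb tail and infinitely many bound states. The theorem says that they all stay empty, and that the electron does not build a new polaron anywhere else.

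In the radial case we can allow general electron states and every transversal ionization time, including those at which the Coulomb tail vanishes. For a path $V$, let $T^*$ be the first point of the closure of $\{T_n: c_n\ne0,\ T_n<\infty\}$ which is not transversal, and $T^*=\infty$ if there is none. We define $R_t$ by
\begin{equation}\label{eq:decomp}
\psi_t=\sum_{n:\,T_n>t}c_ne^{-i\theta_n(t)}Q_n(V_t)+R_t\,.
\end{equation}

\begin{theorem}\label{radial}
Assume \emph{(R)}. Every sequence $\epsilon\to0$ has a subsequence along which $\phi$ converges in $C^1([0,T],\X)$, for all $T$, to some $V\in C^1([0,\infty),\Y)$. Each such limit solves \eqref{eq:ref} on $[0,T^*)$, and
\begin{equation}\label{eq:rsmall}
\int_{|x|\le\epsilon^{-2/3}}|R_t|^2\,dx\to0\qquad\text{for all}\ t\in(0,T^*)\setminus\{T_n: c_n\ne0\}\,.
\end{equation}
If only finitely many $c_n$ are non-zero, then $T^*$ and $V|_{[0,T^*)}$ are those of the unique solution of \eqref{eq:ref}, so no subsequence is needed on $[0,T^*)$.
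\end{theorem}

\begin{theorem}\label{generic}
For a dense $G_\delta$ set of radial data in $H^1\times\Y\times\Y$ there is a global solution $V$ of \eqref{eq:ref} such that, as $\epsilon\to0$ and for all $T$, $\phi\to V$ in $C^1([0,T],\X)$ and $R\to0$ in $L^2_{\rm loc}([0,T]\times\R^3)$.
\end{theorem}

For example, let $\phi_0=-A\jx^{-1}$ with $A$ large, let $\dot\phi_0=0$ and let $\psi_0$ be the ground state. Then $\pi/2<T_1\le3\pi/4$ and $T^*=\infty$; see Subsection \ref{sec:exist}.

The proofs face two difficulties. The electron is released with an energy that vanishes as $\epsilon\to0$, so it might linger until bound states return. Moreover, it creates an attractive long-range field wherever it goes, and this field does not disperse. Our starting point is that at a transversal time the Coulomb tail is repulsive, or is about to become so. We show that this barrier transmits only waves whose energy is not too small, and that such waves spread their charge too thinly to deflect themselves. If the tail vanishes at the ionization time, then infinitely many levels may be released at once, and kinetic energy and self-interaction are both of order $\epsilon^{2/3}$ at distance $\epsilon^{-2/3}$. In this case the repulsion wins by a logarithm.

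Let us say what is not covered. We do not treat non-transversal times, for which the linear computations in \cite{SoPo} suggest partial ionization. Without symmetry we treat neither excited states nor the case $z_\tau=0$. The genericity statements refer to the topology of $\Y$ and use perturbations that are spread over large distances. We have no rate of convergence after ionization and make no claim about the quantized field.

\smallskip

We end this introduction with a comparison to earlier work. The theorem of \cite{FrGa2} assumes a single negative eigenvalue and no zero-energy resonance, and its authors point to the infinitely many eigenvalues in three dimensions as an obstacle for their method. The theorem of \cite{LeRaScSe} and the derivation of \eqref{eq:lp} from the Fr\"ohlich model in \cite{LeMiRaScSe} allow all fields of finite energy, but they concern ground state data and hold only while there is a spectral gap. Feliciangeli, Rademacher and Seiringer \cite{FeRaSe} showed that the gap persists if the energy is close to its minimum. The non-linear adiabatic theorems in \cite{GaGr,FeJo,BaSc} also concern isolated eigenvalues. For linear equations, the theorem of Avron and Elgart \cite{AvEl} needs no gap but assumes that the eigenvector continues to exist. The loss of a bound state that enters the continuum was proved by Pickl and D\"urr \cite{PiDu} for Dirac operators with a prescribed, compactly supported potential, and by Cornean, Jensen, Kn\"orr and Nenciu \cite{CoJeKnNe} for a two-channel model. We know of no earlier result of this kind for a self-consistent field.

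Several of our tools are classical. We use incoming and outgoing observables as in \cite{En,SiSo}, Morawetz estimates in the Morrey form of \cite{PeVe}, and the fact that slowly decaying potentials are semiclassical at low energies, see \cite{Na}. The treatment of several occupied levels by weak convergence follows Bornemann and Sch\"utte \cite{BoSc}. The category argument for Theorem \ref{generic} is modelled on Orlicz's proof of generic uniqueness for ordinary differential equations.

\section{Reminder on the adiabatic theorem and the RAGE theorem}\label{sec:reminder}

We write $\|\cdot\|$ for $L^2$ norms and operator norms. Constants in $\lesssim$ do not depend on $\epsilon$.

For $V\in\X$ the essential spectrum of $-\Delta+V$ is $[0,\infty)$. Where $E_n<0$, the function $Q_n(V)\in H^2$ depends smoothly on $V$ with respect to $\|V\|_\infty$. If $V\in\Y$, there are no positive eigenvalues; apply \cite[Theorem XIII.58]{ReSi} to a mollification of $V$ plus a remainder $O(|x|^{-2})$. If $z(V)>0$, radial trial functions on large annuli show that all $E_n(V)$ are negative.

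The second equation in \eqref{eq:lp} means that
\begin{equation}\label{eq:field}
\phi_t=\phi_0\cos t+\dot\phi_0\sin t-\int_0^t\sin(t-s)\,|x|^{-1}*|\psi_s|^2\,ds\,.
\end{equation}
By the inequalities of Hardy and Sobolev,
\begin{equation}\label{eq:hardy}
\big\||x|^{-1}*(|f|^2-|g|^2)\big\|_\X\lesssim\|f-g\|\,(\|f\|_{H^1}+\|g\|_{H^1})\,,
\end{equation}
so $\phi$ is bounded in $C^2([0,T],\X)$. For the rest of this section $\phi$ is any family with this property, and $V\in C([0,T],\X)$. Let $H_t=-\Delta+\phi_t$ and let $U(t,s)$ be the propagator of $\epsilon i\partial_tu=H_tu$. Since $\|H_tu_t\|$ changes at a rate of at most $\|\partial_t\phi\|_\infty\|u\|$, the propagator is uniformly bounded on $H^2$, and hence on $H^1$. The adiabatic theorem of Kato \cite{Ka} (see also \cite[Theorem 3.1]{FrGa2}) takes the following form.

\begin{lemma}\label{kato}
Let $E_n(V_t)<0$ on $[t_0,t_1]$. There are $\eta,C>0$ such that, if $t\le t_1$ and $\|\phi_s-V_s\|_\infty\le\eta$ on $[t_0,t]$, then
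$$
\big\|U(t,t_0)Q_n(\phi_{t_0})-e^{-i(\theta_n(t)-\theta_n(t_0))}Q_n(\phi_t)\big\|\le C\epsilon\,.
$$
\end{lemma}

\begin{lemma}\label{rage}
Let $\phi\to V$ uniformly, let $u$ be a solution of $\epsilon i\partial_tu=H_tu$ that is bounded in $H^1$, and let $I\subset(0,T)$ be a compact interval. Assume that for each $t\in I$ the projection of $u_t$ onto the eigenvectors of $-\Delta+V_t$ tends to zero. Then $\int_I\|1_{|x|\le L}u_t\|^2dt\to0$ for every $L$.
\end{lemma}

\begin{proof}
For fixed $s$, Duhamel's formula gives $u_{t+\epsilon s}-e^{-is(-\Delta+V_t)}u_t\to0$. The RAGE theorem \cite[Theorem XI.115]{ReSi} says that $S^{-1}\int_0^S\|Ke^{-isH}f\|^2ds\to0$ as $S\to\infty$ for compact $K$, uniformly for bounded $f$ in the continuous subspace of $H$. With $K=1_{|x|\le L}(-\Delta+V_t+C)^{-1/2}$ we infer that the bounded function
$$
\omega_S(t)=\limsup_{\epsilon\to0}\frac1S\int_0^S\|1_{|x|\le L}u_{t+\epsilon s}\|^2\,ds
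$$
tends to zero pointwise on $I$ as $S\to\infty$. The upper limit of the integral in the lemma is at most $\int_I\omega_S\,dt$.
\end{proof}

\section{Propagation estimates with time-dependent radial potentials}\label{sec:linear}

This section is linear: the potential $\phi$ need not solve \eqref{eq:lp}.

\begin{assumption}\label{ass:lin}
Along a sequence $\epsilon\to0$ the potentials $\phi$ are radial, are bounded in $C^2([0,T],\Y)$ and converge uniformly on $[0,T]\times\R^3$ to $V\in C^1([0,T],\Y)$.
\end{assumption}

We pass to the half-line, where $H_t=-\partial_r^2+\phi_t$ with a Dirichlet condition, and put $Z_t=r^2\partial_r\phi_t$. We say that $f$ \emph{escapes after time} $\tau$ if $\|1_{r\le\epsilon^{-2/3}}U(t,0)f\|\to0$ for all $t\in(\tau,T]$.

\begin{theorem}\label{escape}
\emph{(a)} Every $f$ in the range of $1_{(0,\infty)}(-\Delta+V_0)$ escapes after time $0$.

\emph{(b)} Let $\tau=T_n\in(0,T)$ be transversal, put $z=z(V_\tau)$ and $\dot z=z(\partial_tV_\tau)$, and assume that
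\begin{equation}\label{eq:tail}
\lim_{R_0\to\infty}\ \limsup_{\epsilon\to0}\ \sup_{R_0\le r\le\epsilon^{-2/3}}\big(|Z_\tau(r)-z|+|\partial_tZ_\tau(r)-\dot z|\big)=0\,.
\end{equation}
Then $Q_n(V_0)$ escapes after time $\tau$.
\end{theorem}

\subsection{Preparations for the proof}

Let $u$ be a normalized solution of $\epsilon i\partial_tu=H_tu$. By density we may assume in computations that $u_0\in D(H_0)$. Let $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, with $\chi'(y)$ a multiple of $(y-1)^{10}(2-y)^{10}$ in between, and put $\chi_\lambda=\chi(\cdot/\lambda)$. We regard $\chi_\lambda u$ as a function on $\R$. With $p=-i\partial_r$, Schur's test in position or in momentum space gives
\begin{equation}\label{eq:comm}
\|[a(r),b(p)]\|\lesssim\min\big\{\|a'\|_\infty\|\widehat{b'}\|_1,\ \|\widehat{a'}\|_1\|b'\|_\infty\big\}\,.
\end{equation}

\begin{lemma}\label{noreturn}
For $0\le t_0\le t\le T$, $0<\kappa\le1$ and $\lambda>0$,
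$$
\|1_{r\ge\kappa(t-t_0)/\epsilon}\,u_t\|^2\ge\|1_{|p|\ge2\kappa}\,\chi_\lambda u_{t_0}\|^2-\|1_{r\ge\lambda}u_0\|^2-C\kappa^{-2}\lambda^{-1}.
$$
\end{lemma}

\begin{proof}
Let $\lambda_t=\lambda+\kappa(t-t_0)/\epsilon$, $y=r/\lambda_t$, $f=\chi(y)u$ and $F=\chi(p/\kappa)$. With $\tilde\phi(r)=\phi(\max\{r,\lambda_t\})$ we have
$$
\epsilon\partial_tf=-i(p^2+\tilde\phi)f+\lambda_t^{-1}(2p-\kappa y)\chi'(y)u+i\lambda_t^{-2}\chi''(y)u\,.
$$
By \eqref{eq:comm}, $\|[\tilde\phi,F]\|\lesssim\kappa^{-1}\lambda_t^{-2}$. The multipliers $q_1=2(p-\kappa)F$ and $q_2=\kappa F$ are non-negative and have bounded Lipschitz constants. The functions $b_1=(\chi\chi')^{1/2}$ and $b_2=((2-y)\chi\chi')^{1/2}$ are in $C^2_c$. So, again by \eqref{eq:comm},
$$
\chi F(2p-\kappa y)\chi'=b_1q_1b_1+b_2q_2b_2+O(\lambda_t^{-1})\,.
$$
Therefore $\epsilon\partial_t\langle f,Ff\rangle\ge-C\kappa^{-1}\lambda_t^{-2}$, and after integration
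$$
\langle\chi_\lambda u_{t_0},\chi(p/\kappa)\chi_\lambda u_{t_0}\rangle\le\|1_{r\ge\lambda_t}u_t\|^2+C\kappa^{-2}\lambda^{-1}.
$$
The same argument for $s\mapsto\overline{u_{t_0-s}}$ bounds the expectation of $\chi(-p/\kappa)$ by $\|1_{r\ge\lambda}u_0\|^2+C\kappa^{-2}\lambda^{-1}$. We add the two bounds.
\end{proof}

The next lemma limits the time spent in a repulsive Coulomb field. It requires no information about the potential near the origin.

\begin{lemma}\label{shell}
Let $I\subset(0,T)$ be a compact interval. Assume that $Z_t(r)\le-c<0$ for $R_0\le r\le\epsilon^{-2/3}$ and $t$ in a neighborhood $J$ of $I$. Then, uniformly in $1\le\lambda\le\epsilon^{-2/3}$,
$$
\int_I\|1_{\lambda\le r\le2\lambda}u_t\|^2\,dt\lesssim\epsilon\lambda^{3/2}+\lambda^{-1}.
$$
\end{lemma}

\begin{proof}
We rescale unitarily by $r=\lambda y$ and put $h=\lambda^{-1/2}$, $\sigma=\epsilon\lambda^{3/2}\le1$, $W=\lambda\phi(\lambda y)$, $D=ih\sigma\partial_t$ and, in this proof, $p=-ih\partial_y$. Then $Du=(p^2+W)u$ and $|W|+|\partial_tW|\lesssim1/y$. We continue $W$ constantly in $t$ outside of $J$. For $a=y^3/(1+y^3)$ we have
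\begin{equation}\label{eq:rep}
-aW'\ge c\,ay^{-2}-C(\sigma+h^2)\,,
\end{equation}
since $W'=Z(\lambda y)y^{-2}$, and since $ay^{-2}\lesssim\sigma+h^2$ for $y\le R_0h^2$ and for $y\ge\sigma^{-2/3}$.

Let $\eta\in C_c^\infty(J)$ equal $1$ on $I$. A smooth dyadic partition of unity in $D$ splits $\eta u$ into a piece with $|D|\lesssim\Lambda=1$ and pieces with $D\sim\Lambda$ or $-D\sim\Lambda$, where $\Lambda=2,4,\ldots$. Let $v$ be one of them and let $\mu=y/(1+y)$. Norms are now taken in space-time. By \eqref{eq:comm} in the variable $t$,
$$
(D-p^2-W)v=h\sigma g\qquad\text{with}\qquad\|v\|+\|\mu g\|\lesssim1\,.
$$
For a real function $\beta(y)$ this gives
\begin{equation}\label{eq:ell}
\langle\beta v,D\beta v\rangle=\|\beta pv\|^2+\iint\big(\beta^2W-\tfrac{h^2}2(\beta^2)''\big)|v|^2+h\sigma\re\langle\beta v,\beta g\rangle\,.
\end{equation}
Taking $\beta=\mu$ we find $\|\mu pv\|\lesssim\Lambda^{1/2}$. Next we pair the equation with $(ap+pa)v$ and take imaginary parts. The term with $D$ drops out and, since $a\lesssim\mu^2$ and $a'\lesssim\mu$,
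$$
\iint\big(4a'|pv|^2-h^2a'''|v|^2-2aW'|v|^2\big)\le2\sigma|\langle(ap+pa)v,g\rangle|\lesssim\sigma\Lambda^{1/2}.
$$
By \eqref{eq:rep}, $\iint(a'|pv|^2+ay^{-2}|v|^2)\lesssim\sigma\Lambda^{1/2}+h^2$. Let $\beta\in C_c^\infty(0,\infty)$ equal $1$ on $[1,2]$. We obtain $\Lambda\|\beta v\|^2\lesssim\sigma\Lambda^{1/2}+h^2$, directly if $\Lambda=1$ and from \eqref{eq:ell} otherwise. Summing over the pieces gives $\|\beta\eta u\|^2\lesssim\sigma+h^2$.
\end{proof}

\subsection{Proof of Theorem \ref{escape}. First part}

Let $H=-\partial_r^2+V_0$. By density we may assume that $\|f\|=1$ and $f=g(H)f$ with $g\in C_c^\infty(4\kappa^2,\infty)$ for some $\kappa\in(0,1]$. The operators $(1-\chi_\lambda)g(H)$ and $\chi_\lambda g(H)-g(p^2)\chi_\lambda$ are compact, the latter by the resolvent identity and the Stone--Weierstrass theorem. By the RAGE theorem there is, for every $\lambda$, an $s>0$ with $\|1_{|p|\ge2\kappa}\chi_\lambda e^{-isH}f\|^2\ge1-1/\lambda$. Moreover, $U(\epsilon s,0)f\to e^{-isH}f$. We apply Lemma \ref{noreturn} with $t_0=\epsilon s$, let $\epsilon\to0$ and then $\lambda\to\infty$. \qed

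\subsection{Proof of Theorem \ref{escape}. Second part}

Let $u_t=U(t,0)Q_n(V_0)$ and let $N<n$ be as in \eqref{eq:trans}. That condition implies $z(V_t)\le-c(t-\tau)$ just after $\tau$. Hence either (I) $z<0$, or (II) $z=0>\dot z$. By \eqref{eq:tail} and Taylor's formula there is, for each $\eta>0$, an $R_0$ such that
\begin{equation}\label{eq:taylor}
|Z_t(r)-z-(t-\tau)\dot z|\le\eta+C(t-\tau)^2,\qquad|\partial_tZ_t(r)-\dot z|\le\eta+C|t-\tau|
\end{equation}
for small $\epsilon$ and $R_0\le r\le\epsilon^{-2/3}$. We fix a small $\delta>0$. Then Lemma \ref{shell} applies to all intervals $I=[\tau+s_0,\tau+\delta]$ with $s_0>0$, and in case (I) also to $I=[\tau-\delta,\tau+\delta]$.

We use the variables of that lemma with $\lambda=\epsilon^{-2/3}$. Thus $h=\epsilon^{1/3}$, $y=h^2r$, $p=-ih\partial_y$ and $ih\partial_tu=(p^2+W)u$.

\emph{Step 1. The mass leaves $y=0$.} For $\tau<t\le\tau+\delta$ the operator $-\Delta+V_t$ has only $N$ eigenvalues, since a further one would be non-positive and would contradict \eqref{eq:trans}. These $N$ eigenvalues are negative on $[\tau-\delta,\tau+\delta]$. By Lemma \ref{kato} and unitarity, $u_t$ is asymptotically orthogonal to their eigenfunctions. Lemma \ref{rage} and a dyadic summation of Lemma \ref{shell} give, for $I=[\tau+s_0,\tau+\delta]$ and $\ell\le1/2$,
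\begin{equation}\label{eq:step1}
\limsup_{\epsilon\to0}\int_I\|1_{y\le2\ell}u_t\|^2\,dt\le C_I\ell^{3/2}.
\end{equation}

\emph{Step 2. Its momentum diverges.} We show that for all $\ell_1,M>0$ and $t\in(\tau,\tau+\delta]$,
\begin{equation}\label{eq:step2}
\|1_{|p|<2M}\,\chi_{\ell_1}u_t\|\to0\,.
\end{equation}
For $\ell\le1/2$ and $y\in\R$ put $m_\ell=1/\max\{y,\ell\}$ and $W^\ell=W(\max\{y,\ell\})+C_0$. Then $|\partial_tW^\ell|\lesssim m_\ell$. We integrate \eqref{eq:taylor} with $\eta=\ell$, noting that $W$ and $\partial_tW$ are bounded for $y\ge1$. For large $C_0$ and small $\epsilon$ we find, with constants independent of $\ell$,
\begin{align*}
\text{(I)}\quad&W^\ell\ge1+cm_\ell&&\text{if}\ |t-\tau|\le\delta\,,\\
\text{(II)}\quad&W^\ell\ge1+c(t-\tau)m_\ell\,,\quad\partial_tW^\ell\ge cm_\ell-C&&\text{if}\ 0\le t-\tau\le\delta\,,\\
&1\le W^\ell\le C&&\text{if}\ |t-\tau|\le\min\{\ell,\delta\}\,.
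\end{align*}
For these times let $f=\chi_\ell u$, $g=(p^2+W^\ell)^{-1}f$ and
$$
\mathcal N_\ell(t)=\langle f,g\rangle=\|pg\|^2+\int W^\ell|g|^2\le1\,.
$$
The equation for $u$ gives
\begin{equation}\label{eq:ndot}
\partial_t\mathcal N_\ell=-\int\partial_tW^\ell\,|g|^2+e\,,\qquad e=4\re\langle pg,\chi_\ell'u\rangle+O(h\ell^{-2})\,.
\end{equation}
For $t\in I$ we test the equation for $g$ with $\beta^2g$, where $\beta=1-\chi_{2\ell}$, and obtain
$$
\|p\beta g\|^2+c_I\ell^{-1}\|\beta g\|^2\le\|\beta g\|+O(h^2\ell^{-2})\,.
$$
So $\|1_{y\le2\ell}\,pg\|^2\le C_I\ell+o(1)$. Together with Lemma \ref{shell} this yields
\begin{equation}\label{eq:flux}
\limsup_{\epsilon\to0}\int_I|e|\,dt\le C_I\,\ell^{-1}\ell^{1/2}\ell^{3/4}=C_I\ell^{1/4}.
\end{equation}
We claim that
\begin{equation}\label{eq:nzero}
\lim_{\ell\to0}\limsup_{\epsilon\to0}\mathcal N_\ell(t)=0\qquad\text{for}\ t\in(\tau,\tau+\delta]\,.
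\end{equation}
At any fixed time before $\tau$ we have $\|f\|\to0$ by Lemma \ref{kato}. In case (I), $\partial_t\mathcal N_\ell\le C\mathcal N_\ell+e$, so \eqref{eq:nzero} follows from \eqref{eq:flux} and Gronwall's inequality.

In case (II) we have, for $t\ge\tau$,
\begin{equation}\label{eq:gain}
\partial_t\mathcal N_\ell\le C\mathcal N_\ell-c\int m_\ell|g|^2+e\,.
\end{equation}
Let $L\ge1$ and $0<s\le\delta/L$. On $[\tau-s,\tau+s]$, \eqref{eq:ndot} gives $|\partial_t\mathcal N_{Ls}|\le C/(Ls)+o(1)$. Hence $\limsup_\epsilon\mathcal N_{Ls}(\tau+s)\le C/L$. For $\ell\le Ls/2$ we write $\mathcal N_\ell=\langle f,(1-\chi_{Ls})g\rangle+\langle\chi_{Ls}u,g\rangle$. Since $W^{Ls}\le C$ at time $\tau+s$, the Schwarz inequality gives at this time
$$
\mathcal N_\ell^2\le4Ls\int m_\ell|g|^2+C\mathcal N_{Ls}\,.
$$
We integrate this against $ds/s$ from $s_0$ to $s_1=\min\{t-\tau,\delta/L\}$. By \eqref{eq:gain}, $\int_I\int m_\ell|g|^2\lesssim1+\int_I|e|$ and $\mathcal N_\ell(t)\lesssim\mathcal N_\ell(\tau+s)+\int_I|e|$, with constants independent of $s_0$. In view of \eqref{eq:flux} we arrive at
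$$
\limsup_{\ell\to0}\limsup_{\epsilon\to0}\mathcal N_\ell(t)^2\le\frac{CL}{\log(s_1/s_0)}+\frac CL\,.
$$
Letting $s_0\to0$ and then $L\to\infty$ proves \eqref{eq:nzero}.

Finally, if $\ell\le\ell_1/2$ and $w=1_{|p|<2M}w$, then $|\langle w,\chi_{\ell_1}u\rangle|=|\langle\chi_{\ell_1}w,f\rangle|\le C_{\ell_1,M}\,\mathcal N_\ell^{1/2}\|w\|$. This gives \eqref{eq:step2}.

\emph{Step 3. It does not return.} Given $t>\tau$, let $I'$ be a compact subinterval of $(\tau,\min\{t,\tau+\delta\})$. We apply Lemma \ref{noreturn} with $\kappa=M\epsilon^{1/3}$ and $\lambda=\ell\epsilon^{-2/3}$ and average over $t_0\in I'$. For large $M$, \eqref{eq:step1} and \eqref{eq:step2} give
$$
\liminf_{\epsilon\to0}\|1_{r\ge\epsilon^{-2/3}}u_t\|^2\ge1-C_{I'}\ell^{3/2}-CM^{-2}\ell^{-1}.
$$
We let $M\to\infty$ and then $\ell\to0$. \qed

\section{The reference dynamics}\label{sec:ref}

\subsection{Existence, and an example}\label{sec:exist}

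Put $F_n(V)=|x|^{-1}*Q_n(V)^2$. On the open set $\{E_n<0\}$ this map is locally Lipschitz from the norm of $L^\infty$ to that of $\X$, by \eqref{eq:hardy}. It is also locally Lipschitz from $\Y$ to $\Y$, because $Q_n$ decays exponentially, locally uniformly in $V$. Since $\|\nabla Q_n\|^2\le\|V\|_\infty$, it grows at most linearly in $\X$.

Let only finitely many $c_n$ be non-zero. Then \eqref{eq:ref} is an ordinary differential equation until the highest occupied level reaches zero, and $(V,\partial_tV)$ has a limit in $\X^2$ at that time. Dropping the ionized levels and iterating, we obtain a unique solution $V\in C^1([0,\infty),\X)$. Before the first ionization, $V_t\in\Y$ and $z(V_t)$ equals
\begin{equation}\label{eq:z}
z_t=m+(z(\phi_0)-m)\cos t+z(\dot\phi_0)\sin t\,,\qquad m=\sum|c_n|^2.
\end{equation}
For radial $f$, Newton's theorem and Hardy's inequality give
\begin{equation}\label{eq:newton}
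-r^2\partial_r\big(|x|^{-1}*|f|^2\big)=\int_{|x|\le r}|f|^2\,dx\lesssim\min\{1,r^2\}\|f\|_{H^1}^2\,.
\end{equation}
So in case (R) we have $V\in C^1([0,\infty),\Y)$, and $\partial_tV$ is locally Lipschitz.

Consider the example in the introduction and let $b$ be the supremum of $\|\nabla Q_1(V_t)\|$ over $t<\min\{T_1,\pi\}$. Then $0\le F_1\le\min\{|x|^{-1},2b\}$ and $b^2\le A+4b$. Hence, up to time $\min\{T_1,\pi\}$,
$$
V_t=\big(-A\cos t+O(\sqrt A)\big)\jx^{-1},\qquad\partial_tV_t=\big(A\sin t+O(\sqrt A)\big)\jx^{-1}.
$$
The first formula forces $T_1\le3\pi/4$, while $T_1>\pi/2$ because $z_t>0$ on $[0,\pi/2]$. By the second formula $T_1$ is transversal.

\subsection{Behavior at the threshold}

Without symmetry we first have to rule out that the ground state digs its way to infinity.

\begin{lemma}\label{tight}
Assume \emph{(G)} and $\tau=T_1<\infty$. Then $z_\tau\le0$. If $z_\tau<0$, then $V\in C^1([0,\infty),\Y)$.
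\end{lemma}

\begin{proof}
By Newton's theorem the spherical mean of $V_\tau$ is $-(z_\tau+o(1))/|x|$. Radial trial functions therefore show that $z_\tau\le0$.

Now let $z_\tau<0$ and write $Q_t=Q_1(V_t)$. It suffices to bound $\jx^4Q_t^2$ uniformly. Fix $t_0$ close to $\tau$ and put $\nu_t=\int_{t_0}^tQ_s^2\,ds$ and $A_x=\{y:|x|/2\le|y|\le2|x|\}$. Since $\|\nu_t\|_1$ is small, we have for large $|x|$ and $t_0\le t<\tau$
$$
V_t(x)\ge\frac c{|x|}-\int_{A_x}\frac{\nu_t(y)\,dy}{|x-y|}\,.\qquad\text{We set}\quad P_t(x)=\int_{A_x}\frac{\nu_t(y)\,dy}{|x-y|+|x|^{1/2}}\,.
$$
Suppose that $P_t\le\eta/|x|$ for all $|x|\ge r$, where $r$ is large. The region $|x-y|\ge|x|^{1/2}$ contributes at most $2P_t$ to the first integral. For the rest we use Hardy's inequality on the balls $B_y=B(y,2|y|^{1/2})$,
$$
\int_{B_y}\frac{|u|^2\,dx}{|x-y|}\lesssim|y|^{1/2}\int_{B_y}\Big(|\nabla u|^2+\frac{|u|^2}{|x|}\Big)dx\,,
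$$
and the fact that $\nu_t$ has mass at most $4\eta|x|^{-1/2}$ in $B(x,3|x|^{1/2})$. For small $\eta$ it follows that $-\Delta+V_t\ge c/(2|x|)$ on functions supported in $|x|\ge r$. Agmon's argument and elliptic regularity then give, with $C$ and $c'$ independent of $r$ and $t$,
\begin{equation}\label{eq:agmon}
Q_t(x)\le C|x|^{1/2}\exp\big(-c'(|x|^{1/2}-r^{1/2})\big)\qquad\text{for}\ |x|\ge r\,.
\end{equation}

We find a barrier by an argument reminiscent of Wiener's criterion. Let $r_{k+1}=r_k+Kr_k^{1/2}\log r_k$ with $K=20/c'$. We claim that $P_\tau\le\eta/(4|x|)$ on infinitely many of the shells $r_k\le|x|\le r_{k+1}$. Otherwise all late shells contain a point $x_k$ where this fails, and $\sum r_k^{1/2}P_\tau(x_k)\gtrsim\sum r_k^{-1/2}=\infty$ because $r_k^{1/2}\lesssim k\log k$. But this sum is at most $C\|\nu_\tau\|_1$, since for each $y$
$$
\sum_{k:\,y\in A_{x_k}}\frac{r_k^{1/2}}{|x_k-y|+r_k^{1/2}}\lesssim1+\sum_{1\le l\le|y|}\frac1{l\log|y|}\lesssim1\,.
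$$

Take such a shell with $k$ large and let $r'=(r_k+r_{k+1})/2$. Assume that $Q_s^2\le|x|^{-4}$ for $|x|\ge r'$ and $t_0\le s\le t$; at $t=t_0$ this holds with room to spare. Let $|x|\ge r_{k+1}$. The region $|y|\ge r'$ contributes $O(|x|^{-2})$ to $P_t(x)$. The region $|y|\le r'$ contributes only if $|x|\le2r'$, and then at most $P_\tau(r_{k+1}x/|x|)$. Hence \eqref{eq:agmon} holds with $r=r_k$. As $|x|^{1/2}-r_k^{1/2}\ge\frac K5\log|x|$ for $|x|\ge r'$, it improves the assumed bound. By continuity that bound holds for all $t<\tau$.
\end{proof}

In the rest of this section $K=1$ in case (G), and $K$ is arbitrary in case (R).

\begin{lemma}\label{threshold}
Let $V^\circ$ lie on the boundary of $\{E_K<0\}$ in $\Y$, and let $z(V^\circ)<0$. Near $V^\circ$ there is a smooth function $g$ with $\{g<0\}=\{E_K<0\}$ and $g(V+\mu\jx^{-1})=g(V)+\mu$. The functions $\jx^kQ_K(V)$ are bounded in $H^2$ there, for every $k$, and $F_K$ extends to a Lipschitz map from a neighborhood of $V^\circ$ to $\Y$. If $K>1$, then $E_{K-1}(V^\circ)<0$.
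\end{lemma}

\begin{proof}
Let $g(V)$ be the $K$-th min-max value of the form $\int(|\nabla u|^2+V|u|^2)$ in $L^2(\jx^{-1}dx)$. It is negative exactly when $E_K(V)$ is, so $g(V^\circ)=0$. Since $\jx V\to-z(V)>0$, the spectrum of this form below $-z(V)$ is discrete. The eigenvalue $g(V)$ is simple, by positivity in case (G) and by ODE theory in case (R). This gives the assertions on $g$ and $E_{K-1}$, and it shows that $\ker(-\Delta+V^\circ)$ is at most one-dimensional.

Near $V^\circ$ we have $V\ge c/|x|$ outside a fixed ball. Let $w\in H^2$ and $(-\Delta+V-E)w=f$ with $-1\le E\le0$. Testing with $\min\{\jx,n\}^{2k+1}w$ and letting $n\to\infty$, we find
\begin{equation}\label{eq:weighted}
\|\jx^kw\|_{H^2}\le C_k\big(\|\jx^{k+1}f\|+\|w\|\big)\,.
\end{equation}
This bounds $Q_K(V)$. By compactness, $Q_K(V)$ tends to the zero mode $Q^\circ$ as $V\to V^\circ$. For $w=Q_K(V)-Q_K(\tilde V)$ the right side $f$ satisfies $\|\jx^2f\|\lesssim\|V-\tilde V\|_\Y$. Suppose that $\|V-\tilde V\|_\Y/\|w\|\to0$ along sequences tending to $V^\circ$. By \eqref{eq:weighted}, a subsequence of $w/\|w\|$ converges in $L^2$ to a zero mode. It is orthogonal to $Q^\circ$, because $w\perp Q_K(V)+Q_K(\tilde V)$, and this is impossible. So $Q_K$ is Lipschitz into $H^2$ and $F_K$ is Lipschitz into $\Y$. We extend $F_K$ to $\{g=0\}$ by continuity, and to $\{g>0\}$ as $F_K(V-g(V)\jx^{-1})$.
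\end{proof}

If $V_\tau=V^\circ$, then $\tau$ is transversal if and only if $\partial_tg(V_t)>0$ at $t=\tau$.

\subsection{Transversality is generic}

\begin{proposition}\label{dense}
Fix $T$ and non-zero $c_1,\ldots,c_K$, and let $c_n=0$ for $n>K$. Call $(\phi_0,\dot\phi_0)\in\Y^2$ \emph{good} if $E_K(\phi_0)<0$ and if every $T_n\le T$ with $n\le K$ is transversal and has $V_{T_n}\in\Y$ and $z(V_{T_n})<0$. The good data are dense in $\{E_K(\phi_0)<0\}$.
\end{proposition}

\begin{proof}
We use induction on $K$, the case of no occupied level being trivial. Let $\mathcal U$ be a non-empty open set of data. We may assume that $T_K\le T$ on $\mathcal U$.

\emph{Step 1.} We claim that $z_{T_K}\ne0$ for some point of $\mathcal U$. The function $T_K$ is lower semicontinuous, even with respect to the norm of $L^\infty$. By Baire's theorem it has a point of continuity in $\mathcal U$ for which the zeros of \eqref{eq:z} are simple. Let $\tau$ be its value there. If the claim fails, then for all nearby data $T_K$ is the zero of $z_t$ close to $\tau$. We add
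$$
\eta\,(\Lambda^2+|x|^2)^{-1/2}\,(\cos\tau,\sin\tau)
$$
to the data. This is $O(\eta)$ in $\Y^2$, uniformly in $\Lambda\ge1$, and it changes $z_t$ by $-\eta\cos(t-\tau)$. For small $\eta$ of the right sign we get $T_K=\tau'<\tau$ with $\tau'$ independent of $\Lambda$. As $\Lambda\to\infty$ the perturbation tends to zero in $L^\infty$, which contradicts lower semicontinuity.

\emph{Step 2.} Take data as in Step 1 and let $\tau=T_K$. By Lemma \ref{tight} or \eqref{eq:newton}, Lemma \ref{threshold} applies to $V^\circ=V_\tau$. So the flow with $K$ levels extends to a continuous local flow in $\Y^2$ across the hypersurface $\Sigma=\{g=0\}\times\Y$. Let $V^\eta$ be its trajectory through $(V_\tau,\partial_tV_\tau+\eta\jx^{-1})$ at time $\tau$, where $\eta>0$. Then
$$
g(V^\eta_t)\le g(V_t)-\eta(\tau-t)+C\eta(\tau-t)^3<0
$$
on an interval $[\tau-\delta,\tau)$ independent of $\eta$. For small $\eta$, therefore, $V^\eta$ starts in $\mathcal U$ and has $T_K=\tau$. Moreover $\partial_tg(V^\eta_t)\ge\eta$ at $\tau$. We replace $V$ by $V^\eta$.

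\emph{Step 3.} By transversality, every point of $\Sigma$ close to $(V_\tau,\partial_tV_\tau)$ is the ionization point of a trajectory that starts in $\mathcal U$. The flow with $K-1$ levels is transversal to $\Sigma$ as well, because $\partial_tg$ depends only on $(V,\partial_tV)$. So the short trajectories of that flow through these points fill a neighborhood of $(V_\tau,\partial_tV_\tau)$. By induction this neighborhood contains a point that is good for $K-1$ levels and time $T+1$. The corresponding point of $\mathcal U$ is good.
\end{proof}

The last two assertions of Theorem \ref{main} now follow. Density is Proposition \ref{dense}. Both alternatives in \eqref{eq:alt} are open, by the continuity of the extended flow. To realize the second one, take $V^\circ=\jx^{-1}-s\jx^{-2}$ at the critical value of $s$, and flow backwards for a short time from $(V^\circ,\jx^{-1})$.

\section{Decomposition of radial solutions}

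In this section the data are radial. We allow them to depend on $\epsilon$, provided they converge in $H^1\times\Y^2$ to $(\psi_0,\phi_0,\dot\phi_0)$.

By \eqref{eq:field} and \eqref{eq:newton}, $\phi$ is bounded in $C^2([0,T],\Y)$, and the electron contributes to $Z_t(r)$ the term
\begin{equation}\label{eq:zfield}
\int_0^t\sin(t-s)\int_{|x|\le r}|\psi_s|^2\,dx\,ds\,.
\end{equation}
This function and its time derivative are uniformly Lipschitz and $O(\min\{1,r^2\})$. By the Arzel\`a--Ascoli theorem and dominated convergence, a subsequence of $\phi$ converges in $C^1([0,T],\X)$ for all $T$. The total variation of \eqref{eq:zfield} in $r$ is bounded, so its limit has a limit as $r\to\infty$, and likewise for the time derivative. Thus $V\in C^1([0,\infty),\Y)$ with $\partial_tV$ locally Lipschitz, and Assumption \ref{ass:lin} holds.

\begin{lemma}\label{decouple}
For every radial $w\in L^\infty([0,T]\times\R^3)$,
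$$
\int_0^T\!\!\int w\,\Big(|\psi_t|^2-\sum_{n:\,T_n>t}|c_n|^2Q_n(V_t)^2-|R_t|^2\Big)\,dx\,dt\to0\,.
$$
\end{lemma}

\begin{proof}
For $f\in L^2$ the function $v=e^{i\theta_n}U(t,0)f$ solves $\epsilon i\partial_tv=(H_t-E_n(\phi_t))v$. So any weak limit of $v$ in $L^2((0,\min\{T,T_n\})\times\R^3)$ is a multiple of $Q_n(V_t)$ for almost every $t$. By Lemma \ref{kato} and unitarity, the factor is $\langle Q_n(\phi_0),f\rangle$. Put $b_n=1_{t<T_n}e^{-i\theta_n}Q_n(V_t)$. The choice $f=\psi_0$ gives $\iint w\overline{b_n}\psi\to c_n\iint w|b_n|^2$. The choice $f=Q_k(\phi_0)$ and Lemma \ref{kato} give $\iint w\overline{b_n}b_k\to0$ for $k\ne n$. It remains to expand $|R|^2=|\psi-\sum c_nb_n|^2$. The tails of the series are uniformly small by orthogonality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radial}]
The occupied levels have only finitely many distinct ionization times before $T^*$. Indeed, if their infimum is less than $T^*$, then it is transversal and only finitely many levels survive it.

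By Theorem \ref{escape}(a), $\psi_0-\sum c_nQ_n(\phi_0)$ escapes after time $0$. Let $\tau<T^*$ be one of the ionization times, and assume inductively that each occupied level with $T_k<\tau$ escapes after $T_k$. By Lemma \ref{kato} and the linearity of $U(t,0)$, \eqref{eq:rsmall} holds for $t<\tau$. Hence
$$
\lim_{R_0\to\infty}\limsup_{\epsilon\to0}\int_0^\tau\int_{R_0\le|x|\le\epsilon^{-2/3}}|\psi_s|^2\,dx\,ds=0\,.
$$
By \eqref{eq:zfield} this implies \eqref{eq:tail}. So the levels with $T_n=\tau$ escape after $\tau$, by Theorem \ref{escape}(b). This proves \eqref{eq:rsmall}. Lemma \ref{decouple} now lets us pass to the limit in \eqref{eq:zfield}, which gives \eqref{eq:ref} on $[0,T^*)$.

If finitely many levels are occupied, $V$ agrees with the unique solution of \eqref{eq:ref} up to time $T^*$. If $T^*<\infty$, the two paths differ afterwards by $O((t-T^*)^2)$ in $\Y$, so $T^*$ is transversal for neither of them.
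\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
It suffices to treat a fixed $T\in\mathbb N$. Let $\mathcal D$ be the set of data that satisfy (R), occupy finitely many levels and have $T^*>T$.

We show that $\mathcal D$ is dense. Zero is an eigenvalue of $-\Delta+\phi_0+\eta\jx^{-1}$ for at most countably many $\eta$, so we may assume that it is not one for $\eta=0$. Then $\psi_0$ is approximated in $H^1$ by functions $\sum_{n\le K}c_nQ_n(\phi_0)+f(-\Delta+\phi_0)\psi_0$ with non-zero $c_n$ and $f\in C_c^\infty(0,\infty)$. For fixed $c_n$ this expression is continuous in $\phi_0$, and Proposition \ref{dense} gives the claim.

For data $d$ consider the fields $\phi$ with $\epsilon<\eta$ and with data at distance less than $\eta$ from $d$. Let $\omega(d)$ be the limit as $\eta\to0$ of the diameter of this set in $C^1([0,T],\X)$. The function $\omega$ is upper semicontinuous, and by the previous proof it vanishes on $\mathcal D$. So $\mathcal G=\{\omega=0\}$ is a dense $G_\delta$. On $\mathcal G$ the limit $V$ exists and depends continuously on $d$.

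Let $0\le w\in C_c^\infty(\R^3)$ be radial. Since $4\pi|\psi|^2=\Delta(\partial_t^2\phi+\phi)$, Lemma \ref{decouple} shows that for $d\in\mathcal G$ the integral $\int_0^T\!\int w|R|^2$ converges to
$$
\frac1{4\pi}\int\Delta w\Big(\partial_tV_T-\dot\phi_0+\int_0^TV_t\,dt\Big)dx-\sum_n|c_n|^2\int_0^{\min\{T,T_n\}}\!\!\int wQ_n(V_t)^2\,dx\,dt\,.
$$
The first term is continuous in $d$. The sum is lower semicontinuous, by Fatou's lemma and the lower semicontinuity of $\min\{T,T_n\}$. So the limit is non-negative and upper semicontinuous, and it vanishes on $\mathcal D$. It therefore vanishes on a dense $G_\delta$. We intersect these sets over a sequence of $w$ that exhausts $\R^3$. On the intersection $R\to0$ locally, and \eqref{eq:ref} follows from Lemma \ref{decouple}.
\end{proof}

\section{Bounds on the outgoing wave without symmetry}

We now prove the convergence statements of Theorem \ref{main}. Newton's theorem is no longer available, so the field of the outgoing wave has to be controlled by its dispersion. We write $\rho=|\psi|^2$ and $Q_t=Q_1(V_t)$. Since $\psi_0\in H^2$, the solution $\psi$ is bounded in $H^2$, and $\rho$ is bounded in $L^1\cap L^\infty\cap C^{1/2}$.

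\subsection{Before the ionization time}

Let $t_-<\tau$. As long as $\|\phi-V\|_\infty$ is small, Lemma \ref{kato} gives $\|\psi_t-e^{-i\theta_1}Q_t\|\lesssim\epsilon+\|\phi_t-V_t\|_\infty$. By \eqref{eq:field}, \eqref{eq:hardy} and Gronwall's inequality,
\begin{equation}\label{eq:before}
\|\phi-V\|_{C^1([0,t_-],\X)}+\sup_{0\le t\le t_-}\|\psi_t-e^{-i\theta_1}Q_t\|\lesssim\epsilon\,.
\end{equation}
This is essentially the theorem of \cite{LeRaScSe}, and it settles the case $\tau>T$. By interpolation, $\psi_t-e^{-i\theta_1}Q_t$ is $O(\epsilon^{1/2})$ in $H^1$ and $O(\epsilon^{1/4})$ in $L^\infty$.

From now on we assume the second alternative in \eqref{eq:alt} and, without loss of generality, $T>\tau+1$. By Lemmas \ref{tight} and \ref{threshold}, $\jx^kQ_t$ is bounded in $H^2$ for each $k$, uniformly in $t<\tau$.

\subsection{Control functions and their bounds}

Let $\kappa=\epsilon^a$ with $a>0$. We write $X\lessapprox Y$ if $X\le\kappa^{-C}Y$ for small $\epsilon$ with an \emph{absolute} exponent $C$. Constants that depend on $a$ or on the data, as well as logarithms of $\epsilon$, are absorbed by one power of $\kappa$. Only finitely many exponents $C$ will occur, and we take $a$ so small that all products $Ca$ are below $10^{-3}$. A quantity is \emph{negligible} if it is $O(\epsilon^n)$ for all $n$. We fix an integer $j\ge40$ with $\kappa^{j-1}\le\epsilon$.

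Let $t_\pm=\tau\pm\delta$ with a small $\delta>0$. We separate an interior from an exterior region by a sphere of radius $S$. The parameters differ in two periods:
\begin{align*}
t\le t_+:&\quad S=\kappa^{-5},&&D=S/4\,,&&E=\kappa^2,&&\vartheta=0\,,\\
t>t_+:&\quad S=\gamma(t-t_++1)/\epsilon\,,&&D=\gamma\vartheta/\epsilon\,,&&E=\kappa^3\gamma^2,&&\vartheta=\kappa^2E^3.
\end{align*}
Here $\gamma=\kappa^{n_0+2}$, and the absolute exponent $n_0$ is fixed below. In the first period the Coulomb barrier keeps slow waves out of the exterior. In the second period this is done by the motion of the sphere. Let
$$
\zeta=\Omega\Big(\frac{\jx-S+D}{\kappa D}\Big),\qquad\Omega(s)=\frac1{1+e^{-s}}\,.
$$
Then $\zeta$ is negligible for $|x|\le S-2D$, $\zeta\ge1/2$ for $|x|\ge S-D$, and $|\nabla\zeta|\le\kappa E\zeta$. The derivatives of $\zeta$ are negligible outside the \emph{layer} $S-2D\le|x|\le S$. We introduce
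\begin{gather*}
\nu_t=\int_0^t1_{|x|>S(s)}\rho_s\,ds\,,\qquad\nu_t^{\rm in}=\int_0^{\min\{t,t_+\}}1_{|x|\le S}\rho_s\,ds\,,\\
\M(t)=\sup_{y\in\R^3,\,r\ge1}\frac1r\int_0^t\!\int_{B(y,r)}\zeta^2\big(|\psi|^2+|\nabla\psi|^2\big)\,dx\,ds\,,\\
\B(t)=\int_0^t\!\int\zeta^2\rho_s\,\big(|x|^{-2}*\nu_t\big)\,dx\,ds\,.
\end{gather*}
By the previous subsection, $\M(t_-)\lesssim\epsilon$, $\|\nu_{t_-}\|^2\lesssim\epsilon^2$ and $\jx^4\nu_{t_-}^{\rm in}\le C_0$ for small $\epsilon$, where $C_0$ does not depend on $\delta$.

\begin{proposition}\label{boot}
Let $\delta$ and then $\epsilon$ be small. If $t_*\in[t_-,T]$ and
\begin{equation}\label{eq:boot}
\|\nu_{t_*}\|^2\le\epsilon\,,\qquad\jx^4\nu_{t_*}^{\rm in}\le C_0+1\,,
\end{equation}
then
$$
\M(t_*)\lessapprox\epsilon\,,\qquad\|\nu_{t_*}\|^2\lessapprox\epsilon^{11/10},\qquad\B(t_*)\lessapprox\epsilon^{41/40},\qquad\jx^4\nu_{t_*}^{\rm in}\le C_0+\tfrac12\,.
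$$
\end{proposition}

The proposition is proved first for $t_*\le t_+$. By continuity its conclusions then hold at $t_+$, and we choose $n_0$ such that $\M(t_+)\le\kappa^{-n_0}\epsilon$. After that it is proved for $t_*>t_+$, and its conclusions hold at $T$. We present the two cases together. In the next three subsections \eqref{eq:boot} is assumed and $t_-\le t\le t_*$.

\subsection{Bounds on the field}

We write $\phi=A+\Phi$, where $\Phi$ is the contribution of $1_{|x|>S(s)}\rho_s$ to \eqref{eq:field}. Then $|\nabla\Phi|\le|x|^{-2}*\nu_{t_*}$. Since $\nu_{t_*}$ is bounded in $L^1\cap L^\infty$, \eqref{eq:boot} gives
\begin{equation}\label{eq:Phi}
\|\Phi\|_\infty+\|\partial_t\Phi\|_\infty+\|\nabla\Phi\|_\infty\lesssim\epsilon^{1/3}.
\end{equation}
In the first period, $A$ is the free field plus the potential of a charge density bounded by $(C_0+1)\jx^{-4}$, and $z(A_t)=z_\tau+O(\delta)+o(1)$. So there are $c,C,R_0>0$, independent of $\delta$, such that, with $r=|x|$,
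\begin{equation}\label{eq:A1}
\jx^2|\nabla A|+\jx|\partial_tA|\le C\,,\qquad\text{and}\qquad-r^2\partial_rA\ge c\,,\quad rA\ge c\quad\text{for}\ r\ge R_0\,.
\end{equation}
In the second period, the interior charges deposited before time $t-3\vartheta$ lie in $|x|\le S(t)-3D$. For the later ones we have $|\sin(t-s)|\le3\vartheta$. Thus, for $|x|\ge S-2D$,
\begin{equation}\label{eq:A2}
|A|+|\partial_tA|\lesssim D^{-1}+\vartheta\,,\qquad|\nabla A|\lesssim D^{-2}+\vartheta\,|x|^{-2}*\int_0^T\rho_s\,ds\,.
\end{equation}
In both periods, therefore,
\begin{equation}\label{eq:phismall}
|\phi|+|\partial_t\phi|\le\kappa E\qquad\text{for}\ |x|\ge S-2D\,.
\end{equation}

\subsection{Bound on the low energy part}

Let $G=iE(H_t+iE)^{-1}$. If $\beta>0$ is bounded and $|\nabla\beta|\lesssim\kappa E\beta$, then we have the Combes--Thomas bound
\begin{equation}\label{eq:ct}
\|\beta Gf\|+\|\beta\nabla Gf\|\lesssim\|\beta f\|\,.
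\end{equation}
It follows by testing the equation for $Gf$ with $\beta^2Gf$ and taking real and imaginary parts.

\begin{lemma}\label{filter}
We have $\|\zeta G^j\psi_t\|^2\lessapprox\epsilon$.
\end{lemma}

\begin{proof}
Fix either of the two values of $E$ and put $\mu=\epsilon/E$. We approximate $G^k\psi$ by the time averages
$$
v_0=\psi\,,\qquad v_k(t)=\int_0^\infty\frac{s^{k-1}e^{-s}}{(k-1)!}\,\psi_{t-\mu s}\,ds\,.
$$
They satisfy $\mu\partial_tv_k=v_{k-1}-v_k$. Since $\|\partial_t^2\phi\|_\infty\lesssim1+|t|$ on $\R$, Taylor's formula gives
$$
\epsilon i\partial_tv_k=H_tv_k-k\mu\,(\partial_t\phi)\,v_{k+1}+O(\mu^2)\qquad\text{in}\ L^2.
$$
Comparing the two equations we find $\|v_k-G^k\psi\|_{H^2}\lessapprox\epsilon$. Moreover, for a Lipschitz weight $0<\omega\le1$,
\begin{equation}\label{eq:vj}
\partial_t\|\omega v_j\|^2\le\int\Big(\partial_t(\omega^2)|v_j|^2+\frac2\epsilon|\nabla\omega^2||v_j||\nabla v_j|\Big)+\frac{2j}E\|\omega v_j\|\,\|\omega(\partial_t\phi)v_{j+1}\|+\frac{C\epsilon}{E^2}\,.
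\end{equation}

\emph{First period.} Let $q=E+\jx^{-1}$. By \eqref{eq:Phi} and \eqref{eq:A1}, $|\partial_t\phi|\lesssim q$ everywhere and $\phi+2E\gtrsim q$ for $|x|\ge R_0$. If $\beta>0$ is bounded and $|\nabla\beta|\lesssim\beta/\jx$, then
\begin{equation}\label{eq:barrier}
\|\beta qGf\|+\|\beta q^{1/2}\nabla Gf\|\lesssim E\|\beta f\|+\beta(0)\|f\|\,.
\end{equation}
To see this, test the equation for $Gf$ with $\beta^2qGf$ and add twice the imaginary part to the real part. Derivatives of the weight cost $\int\beta^2q\jx^{-2}|Gf|^2$, which is absorbed outside a fixed ball. On that ball we use $\beta\lesssim\beta(0)$ and $\|Gf\|\le\|f\|$.

Let $\lambda=E^{-1/2}$, $\omega=\min\{1,\jx/\lambda\}^j$ and $\beta_k=\omega\,(1+\jx/\lambda)^{-k}$. Since $\beta_{k+1}\le\lambda q\beta_k$, \eqref{eq:barrier} gives
$$
\|\beta_{k+1}G^{k+1}\psi\|+\|\beta_{k+1}\nabla G^{k+1}\psi\|\lesssim\lambda^{-1}\|\beta_kG^k\psi\|+\lambda^{1-j}.
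$$
After $j$ steps the left side is $\lesssim\lambda^{1-j}\le\epsilon$. As $|\nabla\omega^2|\lesssim\beta_j^2$, the integral in \eqref{eq:vj} is $\lessapprox\epsilon$. By \eqref{eq:barrier} with $\beta=\omega$, the next term is at most $C\|\omega v_j\|^2$ plus a term $\lessapprox\epsilon$. At time $t_-$ we have $\|\omega v_j\|\lesssim\epsilon$ by \eqref{eq:before}. Gronwall's inequality gives $\|\omega v_j\|^2\lessapprox\epsilon$ in the first period, for both values of $E$. Up to negligible terms $\zeta\le\omega$. This proves the lemma in the first period and provides the initial bound for the second.

\emph{Second period.} We take $\omega=\zeta$. Then $\partial_t\zeta^2=-\gamma(\epsilon\kappa D)^{-1}\beta^2$ and $|\nabla\zeta^2|\le(\kappa D)^{-1}\beta^2$ with $\beta=\zeta\sqrt{2(1-\zeta)}$. The spatial derivatives of $\beta$ are $\lessapprox\epsilon$, so $\|\beta v_j-G^j\beta\psi\|_{H^1}\lessapprox\epsilon$. Let $H_+$ be the positive part of $H_t$. Splitting its spectrum at $E/\kappa=\kappa^2\gamma^2$, we see that
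$$
\|H_+^{1/2}G^jf\|\le\kappa\gamma\|G^jf\|+\epsilon\|f\|\,.
$$
Together with \eqref{eq:phismall} this shows that $\|\beta\nabla v_j\|$ is at most $C\kappa\gamma\|\beta v_j\|$ plus a term $\lessapprox\epsilon$. The integral in \eqref{eq:vj} is bounded by
$$
(\epsilon\kappa D)^{-1}\big(2\|\beta v_j\|\|\beta\nabla v_j\|-\gamma\|\beta v_j\|^2\big)\lessapprox\epsilon^2.
$$
The next term is handled by \eqref{eq:phismall} and \eqref{eq:ct}, and Gronwall's inequality finishes the proof.
\end{proof}

The lemma lets us bound $\psi$ by its gradient. We have $\psi=G^j\psi+(iE)^{-1}H_t\sum_{k=1}^jG^k\psi$. Let $\beta\le\zeta$ be as in \eqref{eq:ct}. Pairing this identity with $\beta^2\psi$ and integrating by parts, we get
$$
\|\beta\psi\|\le\|\zeta G^j\psi\|+CE^{-1}\big(\|\beta\nabla\psi\|+\|\psi\nabla\beta\|+\|\beta\phi\psi\|\big)\,.
$$
By \eqref{eq:phismall} the last two terms can be absorbed, up to a negligible error. Hence
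\begin{equation}\label{eq:lowfreq}
\|\beta\psi\|^2\lesssim E^{-2}\|\beta\nabla\psi\|^2+e_0\qquad\text{with}\quad e_0\lessapprox\epsilon\,.
\end{equation}

\subsection{Proof of Proposition \ref{boot}}

We abbreviate $\M=\M(t_*)$, $\B=\B(t_*)$ and $\nu=\nu_{t_*}$. We use Morawetz's identity for a real vector field $X$,
\begin{align}\label{eq:mor}
\epsilon\partial_t\im\int\overline\psi\,X\cdot\nabla\psi=\int\Big(&2\re\sum_{k,l}\partial_kX_l\,\partial_k\overline\psi\,\partial_l\psi-\tfrac12(\Delta\operatorname{div}X)\rho\notag\\
&-(X\cdot\nabla\phi)\rho+\epsilon\im\overline\psi\,\partial_tX\cdot\nabla\psi\Big)\,dx\,.
\end{align}

\emph{Step 1. The barrier region.} In the first period let $X=\frac{|x|^j}{\lambda^j+|x|^j}\frac x{|x|}$ with $1\le\lambda\le S$. Its Jacobian matrix is non-negative, and $|\Delta\operatorname{div}X|\lesssim|X||x|^{-3}$. By \eqref{eq:A1}, outside a fixed ball the term $-X\cdot\nabla A\ge c|X||x|^{-2}$ absorbs this error. By \eqref{eq:Phi} it also absorbs $X\cdot\nabla\Phi$ for $|x|\le S$. The fixed ball contributes $O(\lambda^{-j})$, and $\nabla\Phi$ contributes $O(\B)$ from $|x|>S$. Thus, with a constant independent of $\delta$,
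\begin{equation}\label{eq:near}
\int_{t_-}^{\min\{t_*,t_+\}}\Big(\frac1\lambda\int_{\lambda/4\le|x|\le4\lambda}|\nabla\psi|^2+\int_{|x|\ge\lambda/4}\frac\rho{|x|^2}\Big)\,dt\lesssim\epsilon+\B+\lambda^{-j}.
\end{equation}

\emph{Step 2. Bound on $\M$.} Let $I=[t_-,t_*]$ if $t_*\le t_+$, and $I=[t_+,t_*]$ otherwise. The contribution of earlier times to $\M$ is already known to be $\lessapprox\epsilon$. Put $\bar\nu=\int_0^{t_*}\zeta^2\rho\,ds$. Hardy's inequality on the unit ball and a dyadic summation give
\begin{equation}\label{eq:morrey}
\sup_y\int\frac{\bar\nu\,dx}{|x-y|^2}\lesssim\M\,,\qquad\sup_y\int_{|x-y|\ge w}\frac{\bar\nu\,dx}{|x-y|^2}\lesssim\frac\M w\quad\text{for}\ w\ge1\,.
\end{equation}
Sobolev's inequality on unit cubes gives
\begin{equation}\label{eq:cubes}
\int_{|x|\le r}\bar\nu^2\,dx\lesssim\M\min\{1,r\M\}\qquad\text{for}\ r\ge1\,.
\end{equation}

We integrate \eqref{eq:mor} over $I$ with $X=\zeta^2\nabla b$, where $b=(r^2+|x-y|^2)^{1/2}$ and $r\ge1$. Here $\Delta^2b\le0$, and the Hessian of $b$ is non-negative and $\gtrsim1/r$ on $B(y,r)$. Up to negligible terms, the derivatives of $\zeta$ contribute at most $C(\kappa D)^{-1}$ times the integral of $|\psi|^2+|\nabla\psi|^2$ over the layer. In the first period this is $\lessapprox\epsilon+\B$, by \eqref{eq:near} with $\lambda=S$, and so is the contribution of $\nabla A$. In the second period $(\kappa D)^{-1}\lessapprox\epsilon$, and $\nabla A$ contributes $O(D^{-2}+\vartheta\M)$ by \eqref{eq:A2} and \eqref{eq:morrey}. The contribution of $\nabla\Phi$ is at most $\B$. Altogether,
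$$
\frac1r\int_I\int_{B(y,r)}\zeta^2|\nabla\psi|^2\lesssim\vartheta\M+e_1\qquad\text{with}\quad e_1\lessapprox\epsilon+\B\,.
$$
Next we use \eqref{eq:lowfreq} with $\beta=\zeta\langle(x-y)/r\rangle^{-1}$ and $r\ge(\kappa E)^{-1}$. Enlarging smaller balls costs a factor $(\kappa E)^{-1}$. We conclude that $\M$ is at most $C\kappa^{-1}E^{-3}\vartheta\M\le C\kappa\M$ plus a term $\lessapprox\epsilon+\B$. Hence $\M\lessapprox\epsilon+\B$.

Conversely, we split the kernel $|x|^{-2}$ at $|x|=w$. By \eqref{eq:morrey}, \eqref{eq:cubes} and Young's inequality,
\begin{equation}\label{eq:B}
\B\lesssim\M/w+w\M^{1/2}\|\nu\|\,.
\end{equation}
We take for $w$ a large absolute power of $1/\kappa$ and use \eqref{eq:boot}. This gives $\M\lessapprox\epsilon+(\M\epsilon)^{1/2}$, that is, $\M\lessapprox\epsilon$.

\emph{Step 3. Bounds on $\nu$ and $\B$.} So far the wave could still form a narrow beam. Diffraction rules this out. By Step 2, the charges in $\{\zeta\ge1/2\}$ create a potential of size $O(\M|\log\epsilon|+\epsilon)\lessapprox\epsilon$. All other charges deposited up to time $t$ lie in $|x|\le S(t)-D$. Let $L=\epsilon^{-9/10}$ and, with $\chi$ from Section \ref{sec:linear},
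$$
f=\chi\big((|x|-S+D)/L\big)\,\psi\,.
$$
Then $\|(\epsilon i\partial_t+\Delta)f\|\lessapprox1/L$ on $I$. We apply the endpoint Strichartz inequality $\|e^{is\Delta}g\|_{L^2_sL^6_x}\lesssim\|g\|$ of \cite{KeTa} and Duhamel's formula in the variable $s=t/\epsilon$. They give
$$
\int_I\|f\|_6^2\,dt\lessapprox\epsilon\big(1+(\epsilon L)^{-1}\big)^2\lesssim\epsilon^{4/5}.
$$
Interpolating between $L^1$ and $L^3$, we obtain $\|\int_I|f|^2dt\|^2\lessapprox\epsilon^{6/5}$. In the second period $f=\psi$ for $|x|>S$. In the first period $f=\psi$ for $|x|\ge3L$, and the ball $|x|\le3L$ contributes $\lessapprox L\epsilon^2=\epsilon^{11/10}$ by \eqref{eq:cubes}. Hence $\|\nu\|^2\lessapprox\epsilon^{11/10}$. Now \eqref{eq:B} with $w=\epsilon^{-1/40}$ gives the bound on $\B$.

\emph{Step 4. Bound on $\nu^{\rm in}$.} Let $\tilde\nu=\int_{t_-}^{\min\{t_*,t_+\}}\rho\,ds$. The right side of \eqref{eq:near} is now $\lesssim\lambda^{-40}$. Since $\tilde\nu$ is bounded in $C^{1/2}$, its value at a point is bounded by a constant times the seventh root of its integral over the surrounding unit ball. So $\tilde\nu\le C\min\{\delta,\jx^{-5}\}$ for $|x|\le S$, with $C$ independent of $\delta$. For small $\delta$ this is at most $\frac12\jx^{-4}$. \qed

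\subsection{Proof of Theorem \ref{main}}

Put $R_1=\kappa^{n_0+1}/\epsilon=\gamma/(\kappa\epsilon)$. Then $S\lesssim\kappa R_1$ on $[0,T]$.

\emph{Step 1. The electron reaches distance $R_1$.} By \eqref{eq:Phi} and \eqref{eq:boot}, every sequence $\epsilon\to0$ has a subsequence along which $\phi$ converges uniformly on $[0,t_+]\times\R^3$ to some $\tilde V$ with values in $\Y$. It suffices to argue along such a subsequence. By \eqref{eq:before}, the contributions of times $s<\tau$ to $\tilde V$ and $V$ agree. So for $t>\tau$,
$$
|\tilde V_t-V_t|\lesssim(t-\tau)\,|x|^{-1}*\min\{t-\tau,\jx^{-4}\}=o(t-\tau)\jx^{-1}.
$$
By \eqref{eq:trans}, $-\Delta+\tilde V_t\ge\frac c2(t-\tau)\jx^{-1}$ on some interval $(\tau,\tau+\delta')$ with $\delta'\le\delta$. Hence this operator has no eigenvalues there. Let $I$ be a compact subinterval. We use Lemma \ref{rage} for $|x|\le L$, the bound on $\nu^{\rm in}$ for $L\le|x|\le S$, and $\M(t_+)R_1\le\kappa$ for $|x|>S$. Letting $L\to\infty$ we obtain
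\begin{equation}\label{eq:reach}
\int_I\int_{|x|\le2R_1}\rho\,dx\,dt\to0\,.
\end{equation}

\emph{Step 2. It does not return.} Let $F$ be smooth and non-decreasing, with $F(s)+F(-s)=1$ and $F=0$ on $(-\infty,-1]$. Let $\eta\in C_c^\infty(\R^3,[0,1])$ equal $1$ near the origin. We put $F_0(x)=F(2|x|/R_1-3)$ and consider the Weyl quantizations $b_\pm^w$ of
$$
b_\pm(x,\xi)=F_0(x)\,F\Big(\pm\frac{x\cdot\xi}{\gamma|x|}\Big)\,\eta(\kappa\xi)\,.
$$
Each $x$-derivative of $b_\pm$ costs a factor $(\kappa\gamma R_1)^{-1}$ and each $\xi$-derivative a factor $\gamma^{-1}$. After rescaling, these are therefore semiclassical symbols with parameter $(\kappa\gamma^2R_1)^{-1}\lessapprox\epsilon$. Since $\xi\cdot\nabla_x(x\cdot\xi/|x|)\ge0$, we have
$$
\pm\xi\cdot\nabla_xb_\pm\ge-C\gamma/R_1=-C\kappa\epsilon\,,
$$
and the symbol on the left is of size $\lessapprox\epsilon$. By the sharp G\aa rding inequality \cite[Theorem 4.32]{Zw}, a non-negative symbol has a quantization that is bounded below by minus a constant times its size times the semiclassical parameter. Hence
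$$
b_\pm^w\ge-o(1)\,,\qquad\pm i[-\Delta,b_\pm^w]=\pm2(\xi\cdot\nabla_xb_\pm)^w\ge-o(\epsilon)\,.
$$

The kernel of $b_\pm^w$ vanishes unless $|x+y|\ge2R_1$, and it is $O(\kappa^{-3}\langle\gamma(x-y)\rangle^{-n})$ for all $n$. So only $|x-y|\le(\kappa\gamma)^{-1}$ matters. For $|x|\ge R_1/2$ we have $|\nabla A|\lesssim R_1^{-2}$. Moreover,
$$
\int_{|y-x|\le(\kappa\gamma)^{-1}}\Big|\frac1{|x-x'|}-\frac1{|y-x'|}\Big|\,dy\lessapprox\frac1{|x-x'|^2}\,.
$$
Using $2|\psi(x)\psi(y)|\le\rho(x)+\rho(y)$ and Proposition \ref{boot}, we get
$$
\int_{t_-}^T\big|\langle\psi,[\phi,b_\pm^w]\psi\rangle\big|\,dt\lessapprox R_1^{-2}+\B(T)\lessapprox\epsilon^{41/40}.
$$
Thus, up to errors $o(1)$, the function $P_+=\langle\psi,b_+^w\psi\rangle$ is non-decreasing on $[t_-,T]$, the function $P_-=\langle\psi,b_-^w\psi\rangle$ is non-increasing, and both are non-negative. Since $\psi$ is bounded in $H^1$, we also have $P_++P_-=\int F_0\rho+o(1)$. This is $o(1)$ at time $t_-$, so $P_-=o(1)$ throughout. Consequently,
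$$
\int F_0\,\rho_t\,dx\ge\int F_0\,\rho_{t_0}\,dx-o(1)\qquad\text{uniformly in}\ t_-\le t_0\le t\le T\,.
$$
Given $t>\tau$, we average over $t_0$ in an interval $I\subset(\tau,t)$ as in \eqref{eq:reach} and obtain $\int_{|x|\le R_1}\rho_t\to0$. Since $a$ may be taken arbitrarily small, this is the assertion about $\psi$.

\emph{Step 3. The field.} We have $\int_\tau^T\rho\,ds\le\nu_T+\int_\tau^T1_{|x|\le R_1}\rho\,ds$. Both terms are bounded in $L^1\cap L^\infty$. The first tends to zero in $L^2$ and the second in $L^1$. So $\int_\tau^T\rho\,ds\to0$ in $L^{6/5}\cap L^2$, and the contribution of times $s>\tau$ to \eqref{eq:field} tends to zero in $C^1([0,T],\X)$. The contribution of times $s<\tau$ converges by \eqref{eq:before}, \eqref{eq:hardy} and dominated convergence. Hence $\phi\to V$, and the proof is complete. \qed

\end{document}
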